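# Transport coefficients of relativistic hard disks beyond the first approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chapman-Enskog integral equations for a dilute relativistic gas of hard disks are studied without truncating their polynomial expansion. The hard-disk collision rate lies between two rates whose collision matrices are shown to be explicit and banded for every value of $z=kT/mc^2$. The exact bulk viscosity, shear viscosity and thermal conductivity are thereby enclosed between bounds which differ by at most a factor $1+1/z$. For the bulk viscosity the bounds are continued fractions, from which three terms of the high temperature expansion are derived. The leading term is proportional to $z^{-3}\ln z$, whereas every approximation of finite order decays as $z^{-3}$. The known first approximation is therefore too small by an unbounded factor.

## I. Introduction

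Relativistic gases confined to a plane are used as models of electron flows and as test cases for numerical schemes. In both uses one needs their transport coefficients as functions of the parameter $z=kT/mc^2$. These coefficients are determined by linear integral equations, which are usually solved by keeping one term of a polynomial expansion. For non-relativistic hard disks that step is very accurate. It has not been clear whether the same holds at high temperature.

García-Perciante and Méndez [1], extending Ref. [2], obtained the first approximation to the bulk viscosity $\mu$, the shear viscosity $\eta$ and the thermal conductivity $L_T$ of relativistic hard disks. The limits of their expression for $\mu$ were analyzed in Ref. [3]. Other two-dimensional calculations replace the collision kernel by a relaxation term [4–6]. In particular, the bulk viscosity of Ref. [6] contains an exponential integral, and hence a logarithm of $z$ which is absent from Ref. [1].

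More is known in three dimensions. Israel found eigenfunctions of the collision operator for his Maxwellian particles [7], and Laguerre polynomials have led to exact results for massless gases [8, 9]. Wagner, Ambruş and Molnár [10] computed the collision matrices of massless hard spheres and summed the leading mass dependence of the bulk viscosity to all orders. Molnar [11] observed numerically that the lowest approximation underestimates this coefficient for small masses. To our knowledge, neither an upper bound nor a result beyond the first approximation is available for massive relativistic disks.

The aim of this work is to provide both. For each exact coefficient $X=\mu,\eta,L_T$ and every $z>0$ it is shown that

$$X_-\le X\le X_+\le\Big(1+\frac1z\Big)X_- ,\tag{1}$$

where $X_\pm$ are given by explicit banded linear systems. For disks of diameter $d$ it is further shown that, as $z\to\infty$,

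$$\mu=\frac{mc}{8d\,z^3}\left[\ln z+C-\frac{\pi^{5/2}}{4\sqrt z}+o\big(z^{-1/2}\big)\right],\tag{2}$$

with an explicit constant $C\approx0.58$. The first approximation gives $5mc/(32\,d z^3)$ in the same limit.

Section II recalls the kinetic equation, and Section III expresses the coefficients in variational form. Section IV introduces the two solvable rates and derives Eq. (1) from a property of their matrices. These matrices are given in Sections V–VII, together with the results for each coefficient. Section VIII contains a discussion. The required integrals, inequalities and asymptotic estimates are worked out in Appendices A–C.

## II. Boltzmann equation and first order solution

Units with $m=c=1$ are used from here on. In the comoving frame $v^\mu=(\gamma,p\cos\theta,p\sin\theta)$, with $p^2=\gamma^2-1$, and the invariant element is $dv^*=d\gamma\,d\theta$. In terms of $x=(\gamma-1)/z$, the Jüttner distribution with density $n_0$ satisfies

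$$f^{(0)}dv^*=\frac{n_0}{1+z}\,e^{-x}\,dx\,\frac{d\theta}{2\pi}.\tag{3}$$

A collision $(v,v_1)\to(v',v_1')$ with center of mass scattering angle $\chi$ is described by

$$y=v\cdot v_1-1,\qquad \xi=\cos^2\frac\chi2,\qquad\bar\xi=1-\xi .\tag{4}$$

One then has $v\cdot v'=1+\bar\xi y$ and $v_1\cdot v'=1+\xi y$, and the invariant flux is $F=\sqrt{y(y+2)}$. The hard-disk cross section $\sigma=(d/2)|\sin(\chi/2)|$ has total value $2d$ and makes $\cos(\chi/2)$ uniformly distributed on $(-1,1)$. Brackets $\langle\cdot\rangle$ will denote the average with weight $e^{-x}dx\,d\theta/2\pi$ for each incoming particle and $\sigma\,d\chi/2d$ for the angle.

For $f=f^{(0)}(1+\phi)$, the linearized kernel is

$$\mathcal C(\phi)=\iint f_1^{(0)}\,(\phi'+\phi_1'-\phi-\phi_1)\,F\sigma\,d\chi\,dv_1^* .\tag{5}$$

The first order Chapman-Enskog equation, Eq. (29) of Ref. [1], reads in the comoving frame

$$\mathcal C(\phi)=-\frac z\Delta\,\mathcal L_2^{(0)}(x)\,\partial_iu^i+\Big(\frac\gamma h-1\Big)v^iY_i+\frac1z\,v^iv^j\mathring\sigma_{ij}.\tag{6}$$

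Here $\mathcal L_n^{(\ell)}$ are the Laguerre polynomials, $\mathring\sigma_{ij}$ is the traceless rate of strain, $Y_i=g\,\partial_i\ln T-\partial_i\ln n_0$, and

$$\Delta=1+4z+2z^2,\qquad h=\frac{1+3z+3z^2}{1+z},\qquad g=\frac hz-1 .\tag{7}$$

The solution is subject to $\langle\phi\,v^\mu\rangle=\langle\phi\,\gamma^2\rangle=0$.

## III. The constitutive equations in variational form

The dynamic pressure, the heat flux and the traceless stress are

$$\Pi=-\mu\,\partial_iu^i,\qquad q_i=-\frac{L_T}{g}\,Y_i,\qquad\pi_{ij}=-2\eta\,\mathring\sigma_{ij}.\tag{8}$$

The coefficient of the density gradient is thus $L_{nT}=-L_T/g$, and needs no separate treatment.

For a rate $W(y)\ge0$ and a function $\phi=A(\gamma)\,p^\ell e^{i\ell\theta}$, with $A$ real and $\ell=0,1,2$, define

$$D_W[A]=\tfrac14\big\langle W\,|\phi'+\phi_1'-\phi-\phi_1|^2\big\rangle=\mathrm{Re}\,\big\langle W\phi^*(\phi+\phi_1-\phi'-\phi_1')\big\rangle .\tag{9}$$

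Then $-\langle\phi^*\mathcal C(\phi)\rangle=2dn_0D_F[A]/(1+z)$. The three driving terms in Eq. (6) define the functionals

$$\Phi_0=\langle\mathcal L_2^{(0)}A\rangle,\qquad\Phi_1=\langle p^2(h-\gamma)A\rangle,\qquad\Phi_2=\langle p^4A\rangle,$$

and we set

$$G_W^{(\ell)}=\sup_A\big\{2\Phi_\ell-D_W[A]\big\},\tag{10}$$

the supremum being taken over polynomials.

By the subsidiary conditions, $p^2/2$ may be replaced by $-z^2\mathcal L_2^{(0)}/\Delta$ in the integral for $\Pi$, and $\gamma v^i$ by $(\gamma-h)v^i$ in the integral for $q^i$. Each flux is then proportional to the scalar product of $\phi$ with its own driving term, so the usual maximum principle [12] gives

$$\mu=\frac{z^3}{2d\Delta^2}\,G_F^{(0)},\qquad L_T=\frac{g}{4dh}\,G_F^{(1)},\qquad\eta=\frac{1}{16dz}\,G_F^{(2)}.\tag{11}$$

The numerical factors take into account that $\phi$ has two real components when $\ell=1,2$, and that $v_xv_y=\frac12\mathrm{Im}(p^2e^{2i\theta})$. Existence of the maximizer is verified in Section IV.

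The unknown function is expanded as

$$A=\sum_n a_n\mathcal L_n^{(\ell)}(x)=\sum_n(\nabla^ka_n)\,\mathcal L_n^{(\ell+k)}(x),\qquad\nabla a_n=a_n-a_{n+1}.\tag{12}$$

The second form follows from $\mathcal L_n^{(\ell)}=\mathcal L_n^{(\ell+1)}-\mathcal L_{n-1}^{(\ell+1)}$. Since $p^2=zx(2+zx)$ and $\langle x^{\ell+k}A\rangle=(\ell+k)!\,\nabla^ka_0$, one finds

$$\Phi_0=a_2,\qquad\Phi_1=2z^2\Big(\frac{2+3z}{1+z}a_1+3z\nabla a_1\Big),\qquad\Phi_2=8z^2\big(a_0+3z\nabla a_0+3z^2\nabla^2a_0\big).\tag{13}$$

The coefficients $a_n$ with $n<2-\ell$ multiply collisional invariants and play no role. Keeping the next $N$ of them defines the $N$th approximation $X^{[N]}\le X$. The results of Ref. [1] are the $X^{[1]}$.

## IV. Two solvable collision rates

Since $y\le F\le y+1$, Eqs. (9) and (10) imply

$$G_{y+1}^{(\ell)}\le G_F^{(\ell)}\le G_y^{(\ell)}.\tag{14}$$

We define $X_-$ and $X_+$ by replacing $F$ in Eq. (11) by $y+1$ and by $y$ respectively. As $D_{y+1}=D_y+D_1$, only the forms for $W=1$ and $W=y$ are needed. They will be obtained from a generating function, as is customary for Sonine polynomials [13].

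At fixed $\chi$ consider

$$\mathcal T[H]=\frac1{4\pi^2}\int H\,e^{-\alpha\gamma-\beta\gamma_1-t\gamma'}\,dv^*dv_1^*,\qquad\beta=\frac1z ,\tag{15}$$

for rotation invariant functions $H$. The exponent is $-u\cdot V$, where $V=\alpha v+\beta v_1+tv'$. By Eq. (4),

$$Z\equiv V\cdot V=S^2+2My,\qquad S=\alpha+\beta+t,\qquad M=\alpha\beta+t(\alpha\bar\xi+\beta\xi).$$

In 2+1 dimensions the pairs $(v,v_1)$ with a given $y>0$ form a single orbit of the proper Lorentz group. If $\vartheta$ is the direction of $v_1$ in the rest frame of $v$, then $dv^*dv_1^*=dy\,dv^*d\vartheta$, and $dv^*d\vartheta$ is the invariant measure of the group. One may therefore hold the colliding pair fixed and integrate over $u$ instead. This gives

$$\mathcal T[H]=\int_0^\infty dy\int\frac{du^*}{2\pi}\,H\,e^{-u\cdot V},\qquad\mathcal T[W(y)]=\int_0^\infty W(y)\,\frac{e^{-\sqrt Z}}{\sqrt Z}\,dy .\tag{16}$$

Taking $\sqrt Z$ as the integration variable, one obtains

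$$\mathcal T[y^r]=r!\,B_r\,U_{r+1},\qquad U_m=e^{-S}M^{-m},\tag{17}$$

with $B_0=1$, $B_1=S+1$, $B_2=S^2+3S+3$ and $B_3=5B_2+S^2B_1$.

Now use $\sum_nw^n\mathcal L_n^{(\ell)}(x)=(1-w)^{-\ell-1}e^{-xw/(1-w)}$, and choose $\alpha=\beta/(1-w)$ and $t=\beta w'/(1-w')$. With the notation

$$\omega=ww',\qquad\bar\omega=1-\omega,\qquad\Omega=(1-w)(1-w'),\qquad\Lambda=(1-\xi\omega)^{-1},$$

one has

$$M^{-1}=z^2\Omega\Lambda,\qquad S=\frac{\Omega+\bar\omega}{z\Omega}.\tag{18}$$

The generating function of the term $\mathrm{Re}\langle W\phi^*\phi'\rangle$ in the basis (12), at fixed $\chi$, is

$$\frac{\beta^2e^{S}}{\Omega^{\ell+1}}\,\mathcal T\big[W(pp')^\ell\cos\ell(\theta-\theta')\big]=\sum_{k=0}^{\ell+1}\Omega^k\,\mathcal K_k^W(\xi,\omega).\tag{19}$$

For $W=1$ and $W=y$, the form on the right hand side follows by inserting Eq. (18) in Eq. (17) and in the integrals of Appendix A. The functions $\mathcal K_k^W$ are listed in Sections V–VII.

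The terms with $\phi$, $\phi_1$ and $\phi_1'$ in Eq. (9) are obtained by replacing $\xi$ by $1$, $0$ and $\bar\xi$ respectively. Accordingly, define

$$[\![f]\!]=\big\langle f(1)+f(0)-f(\xi)-f(\bar\xi)\big\rangle,\qquad[\![\mathcal K_k^W]\!]=\sum_nm^W_{k,n}\,\omega^n .\tag{20}$$

A term $\Omega^k\omega^n$ in a generating function represents the square $(\nabla^ka_n)^2$, and thus

$$D_W[A]=\sum_{k=0}^{\ell+1}\sum_{n\ge0}m^W_{k,n}\,(\nabla^ka_n)^2 .\tag{21}$$

The collision matrix therefore has at most $2\ell+3$ non-vanishing diagonals. Its entries are polynomials in $z$, built from the numbers $\lambda_n=[\![\xi^n]\!]$. For hard disks $\lambda_0=\lambda_1=0$, $\lambda_2=4/15$, and in general

$$\lambda_n=1-\frac1{2n+1}-b_n,\qquad b_n=\frac{(2n)!!}{(2n+1)!!}\qquad(n\ge1).\tag{22}$$

It is proved in Appendix B that, for $\ell=0,1,2$ and all $k$ and $n$,

$$m^y_{k,n}\ge0,\qquad m^y_{k,n}\ge z\,m^1_{k,n}.\tag{23}$$

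The second inequality gives $D_{y+1}\le(1+1/z)D_y$, and hence $G_y^{(\ell)}\le(1+1/z)G_{y+1}^{(\ell)}$. Together with Eq. (14), this establishes Eq. (1). By the first inequality, retaining finitely many of the squares in $D_y$ gives an upper bound for $X$ which requires only finite linear algebra.

The same estimates settle existence. By Eq. (12) and Parseval's identity, $\langle\gamma|\phi|^2\rangle$ is equivalent at fixed $z$ to $\sum_{k\le\ell+1}\sum_n(n+1)^{\ell+k}(\nabla^ka_n)^2$. Appendix B shows that $m^y_{k,n}$ is at least a positive multiple of $(n+1)^{\ell+k}$ for $n\ge2-\ell$. Also,

$$D_y\le D_F\le D_{y+1}\le4(1+z)\langle\gamma|\phi|^2\rangle .$$

Thus $D_F$ is bounded in this norm, and coercive modulo the collisional invariants. By the Lax-Milgram theorem, Eq. (6) has a solution which is unique up to invariants. Since polynomials are dense, Eq. (11) gives the exact coefficients and $X^{[N]}\to X$.

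## V. The scalar problem and the bulk viscosity

For $\ell=0$, Eqs. (17)–(19) give

$$\mathcal K_0^1=\Lambda,\qquad\mathcal K_0^y=z\bar\omega\Lambda^2,\qquad\mathcal K_1^y=z(1+z)\Lambda^2 .\tag{24}$$

Setting $q_n=(n+1)\lambda_n$ and $\kappa_n=q_n-q_{n-1}$, one has

$$D_1=\sum_{n\ge2}\lambda_na_n^2,\qquad D_y=z\sum_{n\ge2}\Big[\kappa_na_n^2+(1+z)\,q_n(\nabla a_n)^2\Big].\tag{25}$$

From Eq. (22),

$$\kappa_n=1+\frac1{4n^2-1}-\frac{b_n}2\qquad(n\ge2).\tag{26}$$

This sequence is non-decreasing, starts at $4/5$ and tends to $1$ (Appendix B). It follows that $\frac45(n-1)\le q_n\le n-1$.

Let $Q_na_n^2$ be the minimum, for given $a_n$, of the terms of $D_y+sD_1$ with index at least $n$. Eliminating $a_{n+1}$ leads to the continued fraction

$$Q_n=z\kappa_n+s\lambda_n+\left[\frac1{z(1+z)q_n}+\frac1{Q_{n+1}}\right]^{-1},\qquad\mu_\pm=\frac{z^3}{2d\Delta^2\,Q_2},\tag{27}$$

with $s=0$ for $\mu_+$ and $s=1$ for $\mu_-$. Starting the recursion from $Q_{N+2}=\infty$ gives approximants which increase to $\mu_\pm$, and starting it from $Q_{N+2}=0$ gives upper bounds.

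To obtain closed expressions, write $\mu_+=\mu_*\,\mathcal R(\delta)$, where

$$\mu_*=\frac{z^2}{2d(1+z)\Delta^2},\qquad\delta=\frac1{1+z},\qquad\mathcal R(\delta)=\sup_a\Big\{2a_2-\sum_{n\ge2}\big[q_n(\nabla a_n)^2+\delta\kappa_na_n^2\big]\Big\}.$$

If $q_n$ and $\kappa_n$ are replaced by $n-1$ and $1$, the supremum equals $e^\delta E_1(\delta)$ for any $\delta>0$, where $E_1$ is the exponential integral (Appendix C). The bounds on $q_n$ and $\kappa_n$, together with $\lambda_n<1$, then give for all $z$

$$\mu_*\,e^{1/z}E_1(1/z)\le\mu\le\tfrac54\,\mu_*\,e^{\delta}E_1(\delta).\tag{28}$$

Since $D_F[\mathcal L_2^{(0)}]\ge D_y[\mathcal L_2^{(0)}]=\frac45z(z+2)$, the first approximation satisfies

$$\frac{\mu}{\mu^{[1]}}\ge\frac{4(z+2)}{5(z+1)}\,e^{1/z}E_1(1/z).\tag{29}$$

The right hand side exceeds $1.75$ at $z=10$ and $3.2$ at $z=100$, and it grows without bound.

The precise behavior is derived in Appendix C:

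$$\mathcal R(\delta)=\ln\frac1\delta+C-\frac{\pi^{5/2}}4\sqrt\delta+o(\sqrt\delta),\qquad C=-\gamma_E+\sum_{n=2}^\infty\Big(\frac1{q_n}-\frac1{n-1}\Big)\approx0.58,\tag{30}$$

where $\gamma_E$ is Euler's constant. By Eq. (1), $\mu=\mu_+[1+O(1/z)]$, and also $\mu_*=(8dz^3)^{-1}[1+O(1/z)]$. This proves Eq. (2).

No approximation of finite order reproduces this law. In the $N$th approximation $a_2=\sum_{n=2}^{N+1}\nabla a_n$, so the Cauchy-Schwarz inequality and $D_F\ge D_y$ give

$$\mu^{[N]}\le\mu_*\sum_{n=2}^{N+1}\frac1{q_n}=\mu_*\big[\ln N+O(1)\big].\tag{31}$$

The ratio of the two sides of the inequality tends to one as $z\to\infty$ at fixed $N$, since $D_F/z(1+z)\to\sum q_n(\nabla a_n)^2$. To recover a fixed fraction $\epsilon$ of $\mu$ one therefore needs $N$ to be at least of order $z^\epsilon$.

At low temperature a sharper upper bound follows from the fact that $D_1$ is diagonal. Indeed, $\lambda_2a_2$ is the bilinear form of $D_1$ evaluated on $\mathcal L_2^{(0)}$ and $A$. Writing $1=F^{-1/2}F^{1/2}$ in Eq. (9) yields

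$$\lambda_2^2a_2^2\le D_{1/F}[\mathcal L_2^{(0)}]\,D_F[A].$$

Let $\Gamma$ be the Lorentz factor of the center of mass and $P=\sqrt{2y+4}$. Then $\gamma+\gamma_1=P\Gamma$, and the change of $\gamma^2+\gamma_1^2$ in a collision is $y(\Gamma^2-1)$ times a function of the angles. Integrating over $\Gamma$ and the angles gives $D_W[\mathcal L_2^{(0)}]=\lambda_2\overline W$. The bar denotes the average over $y>0$ with normalized weight proportional to

$$y^2P^{-5}(P^2+3zP+3z^2)\,e^{-P/z}.$$

Consequently, for all $z$,

$$1\le\frac\mu{\mu^{[1]}}\le\overline F\;\overline{F^{-1}} .\tag{32}$$

As $z\to0$ the weight reduces to $y^2e^{-y/2z}$ and $F$ to $\sqrt{2y}$. The right hand side then tends to $\Gamma(\frac72)\Gamma(\frac52)/\Gamma(3)^2=45\pi/128\approx1.104$.

## VI. The tensor problem and the shear viscosity

For $\ell=2$ it is convenient to use $\nu=-\xi\bar\xi$, so that $\xi^2=\xi+\nu$. Inserting Eq. (18) in Eqs. (A4) and (A5) gives

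$$\begin{aligned}
\mathcal K_0^1&=8z^2(\xi+2\nu)\Lambda^3+z^3\nu\,(12\bar\omega\Lambda^4-8\Lambda^3),\\
\mathcal K_1^1&=12z^3(2\xi+3\nu)\Lambda^4,\qquad\mathcal K_2^1=24z^4\xi^2\Lambda^5,
\end{aligned}\tag{33}$$

and

$$\begin{aligned}
\mathcal K_0^y&=z^3\big[24(\xi+2\nu)\bar\omega\Lambda^4-16\xi\Lambda^3\big]+48z^4\nu\bar\omega^2\Lambda^5,\\
\mathcal K_1^y&=24z^3(\xi+2\nu)\Lambda^4+48z^4\big[2(\xi+2\nu)\bar\omega\Lambda^5-\xi\Lambda^4\big]+144z^5\nu\bar\omega\Lambda^5,\\
\mathcal K_2^y&=48z^4(2\xi+3\nu)\Lambda^5+120z^5\xi^2\bar\omega\Lambda^6+144z^5(1+z)\nu\Lambda^5,\\
\mathcal K_3^y&=120z^5(1+z)\xi^2\Lambda^6 .
\end{aligned}\tag{34}$$

With Eqs. (13), (20) and (21), these expressions specify the seven-diagonal systems for $\eta_\pm$.

The simplest finite bound retains the three squares which appear in $\Phi_2$. Their coefficients are

$$m^y_{0,0}=48\lambda_2z^3(1+z),\qquad m^y_{1,0}=(1+3z)\,m^y_{0,0},\qquad m^y_{2,0}=24\lambda_2z^4(6+11z+6z^2),$$

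and maximizing Eq. (10) term by term gives

$$\eta\le\frac5{16d}\left[\frac{1+3z+9z^2}{(1+z)(1+3z)}+\frac{18z^3}{6+11z+6z^2}\right].\tag{35}$$

This bound grows linearly in $z$, as does $\eta^{[1]}\sim45z/88d$.

## VII. The vector problem and the thermal conductivity

For $\ell=1$, the first two lines of Eq. (A2) lead to

$$\mathcal K_0^1=2z\xi\Lambda^2,\qquad\mathcal K_1^1=2z^2\xi\Lambda^3,\tag{36}$$

and

$$\begin{aligned}
\mathcal K_0^y&=z^2(4\xi\bar\omega\Lambda^3-2\Lambda^2)-2z^3\bar\xi\bar\omega\Lambda^3,\\
\mathcal K_1^y&=4z^2\xi\Lambda^3+6z^3\xi\bar\omega\Lambda^4-2z^3(1+z)\bar\xi\Lambda^3,\\
\mathcal K_2^y&=6z^3(1+z)\xi\Lambda^4 .
\end{aligned}\tag{37}$$

These specify the five-diagonal systems for the bounds on $L_T$. The two squares which appear in $\Phi_1$ have coefficients $m^y_{0,1}=6\lambda_2z^2(2+z)$ and $m^y_{1,1}=6\lambda_2z^2(2+5z+z^2)$, so that

$$L_T\le\frac{5gz^2}{8dh}\left[\frac{(2+3z)^2}{(1+z)^2(2+z)}+\frac{9z^2}{2+5z+z^2}\right].\tag{38}$$

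This bound is again linear in $z$ at high temperature, like $L_T^{[1]}\sim3z/4d$.

## VIII. Discussion and concluding remarks

The exact Chapman-Enskog coefficients of relativistic hard disks have been enclosed at every temperature, with a relative width of at most $1/z$. Equations (35) and (38) show that the first approximations to $\eta$ and $L_T$ have the correct order of magnitude at high temperature. For the bulk viscosity, on the other hand, Eq. (2) gives $\mu/\mu^{[1]}\sim\frac45\ln z$.

The logarithm has a simple interpretation. The invariant collision rate of a particle in a hot gas is proportional to $\gamma$, and in two dimensions the measure $d\gamma$ does not suppress low energies. The scalar driving term does not vanish there either. The range $1\ll\gamma\ll z$ thus contributes $\int d\gamma/\gamma$, which no polynomial of fixed degree in $\gamma/z$ can resolve. The same mechanism operates in the relaxation model of Ref. [6], which reproduces the leading term of Eq. (2) if its relaxation time is taken to be $1/2dn_0$. The present calculation establishes that term for the complete kernel. It also gives the next two terms, which depend on the gain part of the kernel.

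Two limitations should be noted. First, Eq. (1) is weak for $z\ll1$. In that regime Eq. (32) controls $\mu$, but no comparably tight upper bound has been obtained here for $\eta$ or $L_T$. Second, all statements concern the Boltzmann equation, and do not include the long-time correlations of two-dimensional fluids.

## Appendix A

This appendix evaluates the integrals in Eq. (19) for $\ell=1,2$. Let

$$I=pp'\cos(\theta-\theta')=\gamma\gamma'-1-\bar\xi y,\qquad J=pp'\sin(\theta-\theta'),$$

so that the angular factors are $I$ and $I^2-J^2$. Multiplication by $\gamma\gamma'-1$ inside $\mathcal T$ amounts to applying $\partial_\alpha\partial_t-1$. The derivatives of $M$ satisfy

$$M_\alpha+M_t=\bar\xi S+2\beta\xi,\qquad M_\alpha M_t=\bar\xi M+\beta^2\xi,\qquad M_{\alpha t}=\bar\xi .$$

For any function $f(S)$ one therefore has

$$\begin{aligned}(\partial_\alpha\partial_t-1)(fU_m)={}&(f''-2f')U_m+m\big[(f-f')(\bar\xi S+2\beta\xi)+m\bar\xi f\big]U_{m+1}\\&+m(m+1)\beta^2\xi f\,U_{m+2}.\end{aligned}\tag{A1}$$

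Applying $\mathcal T[HI]=(\partial_\alpha\partial_t-1)\mathcal T[H]-\bar\xi\,\mathcal T[yH]$ to Eq. (17) gives

$$\begin{aligned}
\mathcal T[I]&=2\beta\xi U_2+2\beta^2\xi U_3,\\
\mathcal T[yI]&=-2U_2+(4\beta\xi S-2\bar\xi B_1)U_3+6\beta^2\xi B_1U_4,\\
\mathcal T[y^2I]&=-8B_1U_3+12(\beta\xi SB_1-\bar\xi B_2)U_4+24\beta^2\xi B_2U_5 .
\end{aligned}\tag{A2}$$

A second application gives

$$\begin{aligned}
\mathcal T[I^2]={}&2\bar\xi U_2+(8\beta^2\xi^2+8\beta\xi\bar\xi+2\bar\xi^2B_1)U_3+(24\beta^3\xi^2+12\beta^2\xi\bar\xi)U_4+24\beta^4\xi^2U_5,\\
\mathcal T[yI^2]={}&(4\bar\xi B_1-16\beta\xi)U_3+\big[24\beta^2\xi(\xi S-1-\xi)+6\bar\xi^2B_2\big]U_4\\&+96\beta^3\xi^2SU_5+120\beta^4\xi^2B_1U_6 .
\end{aligned}$$

Next, $J=\pm\mathcal N\cdot u$ with $\mathcal N^\mu=\epsilon^{\mu\rho\sigma}v_\rho v'_\sigma$. The Gram determinants of $(v,v')$ and $(v,v_1,v')$ give

$$\mathcal N\cdot\mathcal N=-\bar\xi y(2+\bar\xi y),\qquad(\mathcal N\cdot V)^2=2\beta^2\xi\bar\xi\,y^2(y+2).$$

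In Eq. (16) the factor $J^2$ acts on $e^{-\sqrt Z}/\sqrt Z$ as

$$(\mathcal N\cdot\partial_V)^2=4(\mathcal N\cdot V)^2\partial_Z^2+2(\mathcal N\cdot\mathcal N)\,\partial_Z .$$

Using $\partial_Z=\partial_y/2M$ and integrating by parts, with vanishing boundary terms, one obtains

$$\mathcal T[y^rJ^2]=\frac{2\beta^2\xi\bar\xi}{M^2}\,\mathcal T\big[\partial_y^2(y^{r+3}+2y^{r+2})\big]+\frac{\bar\xi}M\,\mathcal T\big[\partial_y(2y^{r+1}+\bar\xi y^{r+2})\big].\tag{A3}$$

In particular,

$$\begin{aligned}
\mathcal T[J^2]&=2\bar\xi U_2+(8\beta^2\xi\bar\xi+2\bar\xi^2B_1)U_3+12\beta^2\xi\bar\xi B_1U_4,\\
\mathcal T[yJ^2]&=4\bar\xi B_1U_3+(24\beta^2\xi\bar\xi B_1+6\bar\xi^2B_2)U_4+48\beta^2\xi\bar\xi B_2U_5 .
\end{aligned}$$

Subtraction yields

$$\mathcal T[I^2-J^2]=8\beta\xi\big[\beta(\xi-\bar\xi)+\bar\xi\big]U_3+12\beta^2\xi(2\beta\xi-\bar\xi S)U_4+24\beta^4\xi^2U_5,\tag{A4}$$

$$\begin{aligned}\mathcal T[y(I^2-J^2)]={}&-16\beta\xi U_3+24\beta^2\xi\big[(\xi-\bar\xi)S-2\big]U_4\\&+48\beta^2\xi(2\beta\xi S-\bar\xi B_2)U_5+120\beta^4\xi^2B_1U_6 .\end{aligned}\tag{A5}$$

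## Appendix B

Here Eq. (23) is proved. Write $f\succeq f'$ if every Taylor coefficient in $\omega$ of $[\![f-f']\!]$ is non-negative, and let $\tau_n=\lambda_{n+1}-\lambda_n\ge0$. The coefficient of $\omega^n$ in $[\![\xi^i\Lambda^m]\!]$ is $\binom{n+m-1}{n}\lambda_{n+i}$, and that in $[\![-\xi^i\bar\xi\Lambda^m]\!]$ is $\binom{n+m-1}{n}\tau_{n+i}$. Both are non-negative. Since $\bar\omega\Lambda=1-\omega\bar\xi\Lambda$, it follows that

$$\xi^i\bar\omega\Lambda^{m+1}\succeq\xi^i\Lambda^m\succeq0,\qquad-\xi^i\bar\xi\Lambda^m\succeq0 .\tag{B1}$$

For $n\ge2$, Eq. (26) gives

$$\kappa_{n+1}-\kappa_n=\frac{b_n}{2(2n+3)}\left[1-\frac8{(4n^2-1)b_n}\right].\tag{B2}$$

The product $(4n^2-1)b_n$ equals $8$ at $n=2$ and increases with $n$, so the bracket is non-negative and increasing. Thus $\kappa_n$ is non-decreasing, from $\kappa_2=4/5$ to the limit $1$. The prefactor in Eq. (B2) is multiplied by $(2n+2)/(2n+5)\ge(n-1)/(n+3)$ when $n$ increases by one. Hence

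$$(n+3)(\kappa_{n+2}-\kappa_{n+1})\ge(n-1)(\kappa_{n+1}-\kappa_n).$$

Define $e_n=\binom{n+2}{2}\tau_n$ and $f_n=e_n-e_{n-1}$, with $e_0=f_0=0$. Then $f_n=\frac{n+1}2(\kappa_{n+1}-\kappa_n)$, and the previous inequalities become

$$f_n\ge0,\qquad(n+1)(n+3)f_{n+1}\ge(n-1)(n+2)f_n .\tag{B3}$$

These also hold for $n=0,1$, since $\kappa_0=\kappa_1=0$.

The relevant coefficients of $\omega^n$ are the following.

| $f$ | coefficient of $\omega^n$ in $[\![f]\!]$ |
|---|---|
| $-\bar\xi\bar\omega\Lambda^3$ | $f_n$ |
| $\nu\Lambda^3$ | $(n+1)e_{n+1}/(n+3)$ |
| $\nu\Lambda^4$ | $(n+1)e_{n+1}/3$ |
| $\nu\bar\omega\Lambda^4$ | $[e_n+(n+1)f_{n+1}]/3$ |
| $\nu\bar\omega\Lambda^5$ | $[(n+1)(n+4)e_{n+1}-n(n+3)e_n]/12$ |
| $\nu\bar\omega^2\Lambda^5$ | $[2e_n+(n+1)(n+4)f_{n+1}-(n-1)(n+2)f_n]/12$ |

From this table and Eq. (B3),

$$-\bar\xi\bar\omega\Lambda^3\succeq0,\qquad\nu\bar\omega\Lambda^4\succeq\tfrac13\nu\Lambda^3,\qquad\nu\bar\omega\Lambda^5\succeq\tfrac12\nu\Lambda^4,\qquad\nu\bar\omega^2\Lambda^5\succeq\tfrac14\nu\bar\omega\Lambda^4 .\tag{B4}$$

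Equations (B1) and (B4) are now applied term by term. For $\ell=0$ one has $\mathcal K_0^y\succeq z\Lambda=z\mathcal K_0^1$. For $\ell=1$,

$$\mathcal K_0^y\succeq2z^2(\xi-\bar\xi)\Lambda^2\succeq2z^2\xi\Lambda^2=z\mathcal K_0^1,\qquad\mathcal K_1^y\succeq6z^3\xi\Lambda^3\succeq z\mathcal K_1^1 .$$

For $\ell=2$,

$$\begin{aligned}
\mathcal K_0^y&\succeq8z^3(\xi+2\nu)\Lambda^3+12z^4\nu\bar\omega\Lambda^4=z\mathcal K_0^1+8z^4\nu\Lambda^3,\\
\mathcal K_1^y&\succeq48z^4(\xi+2\nu)\Lambda^4\succeq z\mathcal K_1^1,\\
\mathcal K_2^y&\succeq120z^5\xi^2\Lambda^5\succeq z\mathcal K_2^1 .
\end{aligned}$$

In each case $\mathcal K_{\ell+1}^1=0$, while $\mathcal K_{\ell+1}^y$ is a positive multiple of $\xi^\ell\Lambda^{2\ell+2}$. This proves Eq. (23). Moreover, each $\mathcal K_k^y$ dominates a positive multiple of $\xi^\ell\Lambda^{\ell+k+1}$. Since $\lambda_{n+\ell}\ge4/15$ for $n\ge2-\ell$, the lower bound on $m^y_{k,n}$ used in Section IV follows.

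## Appendix C

This appendix derives Eq. (30). The argument combines the maximum principle with its dual, known for electrical networks as Thomson's principle [14]. Define

$$\psi_n=e^\delta\int_\delta^\infty e^{-r}\Big(1-\frac\delta r\Big)^{n-2}\frac{dr}r\quad(n\ge2),\qquad j_n=e^\delta\int_\delta^\infty e^{-r}\Big(1-\frac\delta r\Big)^{n-1}dr\quad(n\ge1).$$

Both sequences are positive and decreasing, and for fixed $\delta$ they decay faster than any power of $n$. Subtraction and an integration by parts give

$$j_1=1,\qquad j_{n-1}-j_n=\delta\psi_n,\qquad(n-1)\nabla\psi_n=j_n,\qquad\psi_2=e^\delta E_1(\delta).$$

All sums below run over $n\ge2$. For any rapidly decaying sequence, summation by parts yields $a_2=\sum(j_n\nabla a_n+\delta\psi_na_n)$. Completing squares, one finds

$$2a_2-\sum\big[q_n(\nabla a_n)^2+\delta\kappa_na_n^2\big]=\mathcal U-\sum\left[\frac{(j_n-q_n\nabla a_n)^2}{q_n}+\delta\,\frac{(\psi_n-\kappa_na_n)^2}{\kappa_n}\right],\tag{C1}$$

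where $\mathcal U=\sum(j_n^2/q_n+\delta\psi_n^2/\kappa_n)$. If $q_n=n-1$ and $\kappa_n=1$, the choice $a=\psi$ annuls all the squares. The supremum in that case is

$$\sum\Big[\frac{j_n^2}{n-1}+\delta\psi_n^2\Big]=\psi_2=e^\delta E_1(\delta),\tag{C2}$$

as used in Section V.

For hard disks set $r_n=1/q_n-1/(n-1)\ge0$, $R_n=\sum_{i\ge n}r_i$ and $\rho_n=1/\kappa_n-1$. Since $b_n\sim\frac12\sqrt{\pi/n}$,

$$r_n\sim\frac{\sqrt\pi}2\,n^{-3/2},\qquad R_n\sim\sqrt\pi\,n^{-1/2},\qquad\rho_n\sim\frac{\sqrt\pi}4\,n^{-1/2}.\tag{C3}$$

Equation (C1) gives $\mathcal R\le\mathcal U$. For a lower bound take $a_n=\sum_{i\ge n}j_i/q_i$. This sequence is admissible, since its truncations converge in the quadratic form, and it annuls the first square in Eq. (C1). Also $0\le a_n-\psi_n\le R_nj_n$, so that $|\psi_n-\kappa_na_n|$ is at most a constant times $n^{-1/2}(\psi_n+j_n)$. Using Eq. (C2), and splitting the second sum at $n=1/\delta$, one has

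$$\sum\frac{j_n^2}n\le\psi_2,\qquad\sum\frac{\psi_n^2}n\le\psi_2^2\ln\frac1\delta+\psi_2 .$$

Therefore $\mathcal R=\mathcal U+O(\delta\ln^3(1/\delta))$.

It remains to expand $\mathcal U$. Subtracting Eq. (C2) and summing $\sum r_nj_n^2$ by parts gives

$$\mathcal U=\psi_2+R_2+\delta\sum\big[\rho_n\psi_n^2-R_n\psi_n(j_{n-1}+j_n)\big].\tag{C4}$$

As $\delta\to0$ with $n\delta\to s>0$, the defining integrals show that $\psi_n\to\Psi(s)=2K_0(2\sqrt s)$ and $j_n\to-s\Psi'(s)$, where $K_0$ is the modified Bessel function. In addition, $j_n\le1$, and $\psi_n\le e^\delta\Psi(n\delta/3)$ for $n\ge3$. The term $n=2$ contributes only $O(\delta\ln^2\delta)$. By Eq. (C3) and dominated convergence, the last term of Eq. (C4) divided by $\sqrt\delta$ tends to

$$\sqrt\pi\int_0^\infty\Big(\frac{\Psi^2}4+2s\Psi\Psi'\Big)\frac{ds}{\sqrt s}=-\frac{\sqrt\pi}4\int_0^\infty\Psi^2\,\frac{ds}{\sqrt s}=-\frac{\pi^{5/2}}4 .$$

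An integration by parts and the value $\int_0^\infty K_0^2=\pi^2/4$ have been used here. Finally, $\psi_2=\ln(1/\delta)-\gamma_E+O(\delta\ln\delta)$, and Eq. (30) follows with $C=R_2-\gamma_E$.
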